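\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\Loop}{\mathrm{SLE}^{\mathrm{loop}}_\kappa}
\newcommand{\Weld}{\mathrm{Weld}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\Wed}{\mathsf{Wedge}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\Ec}{\mathbb E_{\mathrm{cone}}}
\newcommand{\Es}{\mathbb E_{\mathrm{sph}}}
\newcommand{\wt}{\widetilde}
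\renewcommand{\Re}{\operatorname{Re}}

\title{The SLE loop welding theorem by resampling a quantum cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ang, Holden and Sun proved that welding two quantum disks gives a quantum sphere decorated by an independent SLE loop. We give a short proof for all $\gamma\in(0,2)$. The only welding identity it uses is the classical one for a cone and two wedges. The passage to finite volume, previously made by pinching bottlenecks, is replaced by an exact resampling identity that follows from the mean value property of harmonic functions.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\gamma\in(0,2)$ and $\kappa=\gamma^2$. Let $\QS$ and $\QD$ be the infinite measures on unmarked quantum spheres and disks, and let $\Loop$ be Zhan's measure on oriented loops. Let $\QS\otimes\Loop$ be the law of the decorated surface obtained by embedding a sample of $\QS$ in $\widehat\C$ and drawing an independent loop.

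Disintegrate $\QD=\int_0^\infty\QD(s)\,ds$ by boundary length. Let $\Weld(\QD(s),\QD(s))$ be the law of the conformal welding, by quantum length, of a sample of $\QD(s)\times\QD(s)$. Here two independent uniform boundary points are identified, and the first disk lies to the left of the interface.

\begin{theorem}[{\cite[Theorem 1.1]{loop}}]\label{main}
There is $C\in(0,\infty)$ such that
\[
\QS\otimes\Loop=C\int_0^\infty s\,\Weld(\QD(s),\QD(s))\,ds .
\]
\end{theorem}

\subsection*{Previous proofs}
We know of two. The proof in \cite{loop} reduces the theorem, through a three-point Liouville field computation, to the welding of two-pointed disks into a two-pointed sphere. That statement carries the difficulty, and it is a main result of the fifty-page paper \cite{disk}. There it is derived from the infinite-volume theorems of \cite{She,DMS} by introducing thin quantum disks, welding many thin surfaces along multiple SLE curves, and taking limits of surfaces conditioned to have a bottleneck.

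Baverez and Jego \cite{BJ2} prove a boundary-field form of the theorem. Their proof avoids the infinite-volume theorems and also covers $\gamma=2$; ours does neither. It requires an integration by parts formula for SLE weldings, related to the Virasoro theory of \cite{BJ1}, a variation formula for the trace of the free field on SLE, and a representation-theoretic characterization of the free field on the circle.

\subsection*{What is new}
The theorem is not new; the proof in Sections \ref{s:kernel}--\ref{s:end} is. It starts from one case of the same infinite-volume theorems as \cite{disk}. It uses no thin surfaces, bottleneck limits, chaos moment estimates or representation theory, and it assumes no result of \cite{loop,disk,int,BJ1,BJ2}.

Here is the idea. Mark two points $p,q$ on the loop and cut along the loop. Resample both pieces near $p$, keeping fixed the differences between the boundary lengths that are glued together. For a quantum cone this preserves the law, because the pieces are independent wedges. The sphere is the cone weighted by the exponential of a circle average around $q$. Near $q$ the resampling is only a conformal change of coordinates, which by the mean value property does not affect the weighting. So the resampling also preserves the law of the sphere (Proposition \ref{key}). It follows that the two sides of the theorem differ by a density depending only on the fields near $q$. By symmetry it depends only on the fields near $p$, and so it is constant.

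Several ideas are borrowed. Section \ref{s:root} uses the uniform embeddings of \cite{int,loop}, with two marked points instead of three, and the final removal of the marked points is as in \cite{loop}. Changing an insertion by weighting with a circle average is a device from \cite{int}. The Doob transform relating cones to spheres is implicit in the Bessel description of \cite{DMS}. Resampling properties are used to identify fields in \cite{ASY,AY}, which take finite-volume welding as an input.

\section{Definitions and quoted results}\label{s:in}

Put
\[
Q=\tfrac\gamma2+\tfrac2\gamma,\qquad a=Q-\tfrac\gamma2,\qquad b=Q-\gamma>0,\qquad d=1+\tfrac\kappa8 .
\]
Quantum surfaces are fields modulo the coordinate changes $\phi\cdot f=\phi\circ f+Q\log|f'|$. Quantum area and length are denoted by $\mu$ and $\nu$. We use probabilistic language for infinite measures, and $\doteq$ means equality up to a constant in $(0,\infty)$.

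Let $\cC=\C/2\pi i\mathbb Z$ and $\cS=\R\times(0,\pi)$, both with marked ends $-\infty,+\infty$. Subscripts, as in $\cC_{>r}$, $\phi|_{<t}$ or $\phi|_J$, restrict the real part. We write $X_t$ for the average of a field on $\{\Re z=t\}$. Let $h$ be the Gaussian free field (GFF) on $\cC$, or on $\cS$ with free boundary, normalized by $X_0=0$. Its average process is $B_t$ on $\cC$ and $B_{2t}$ on $\cS$, where $B$ is a two-sided Brownian motion. The remainder, called the lateral part, is independent of $B$ and has a translation-invariant law.

\subsection*{Surfaces}
For $m>0$ consider two processes $Y$. In each, the halves $(Y_{\pm t}-Y_0)_{t\ge0}$ and $Y_0$ are independent.
\begin{itemize}
\item The \emph{ascent}: $Y_0=0$, the backward half is Brownian motion with drift $-m$, and the forward half has drift $m$ and is conditioned to stay positive.
\item The \emph{arch}: $Y_0$ has law $e^{-2mc}dc$, and both halves are Brownian motions with drift $-m$ conditioned to stay negative.
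\end{itemize}
Adding an independent lateral part gives the two-pointed surfaces of \cite{DMS}, up to constant factors. On $\cC$, with $X_t=Y_t$, the \emph{weight-$4$ cone} is the ascent with $m=a$, and $\QS_2$ is the arch with $m=b$. On $\cS$, with $X_t=Y_{2t}$ and $m=b/2$, the \emph{weight-$2$ wedge} is the ascent and $\QD_2$ is the arch. To obtain $\QS$ and $\QD$, divide $\QS_2$ by the squared area and $\QD_2$ by the squared boundary length, and forget the points.

\subsection*{Loops}
Let $P$ be the law of two-sided whole-plane SLE$_\kappa$ on $\cC$. This loop is a whole-plane SLE$_\kappa(2)$ from $-\infty$ to $+\infty$, followed by a chordal SLE$_\kappa$ back to $-\infty$ in its complement. The law $P$ is translation invariant, and each arc is a chordal SLE$_\kappa$ given the other \cite[Section 2.2]{Zhan}, in either direction \cite{Zrev}. If $\mathsf F$ is a translation-invariant measure on fields or curves on $\cC$, then $\mathsf F^{pq}$ denotes its image under any conformal map $\cC\to\widehat\C\setminus\{p,q\}$ sending $(-\infty,+\infty)$ to $(p,q)$. Let $\Cont_\eta$ be the $d$-dimensional Minkowski content measure of $\eta$.

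\subsection*{Liouville fields}
Let $|z|_+=\max(|z|,1)$, and let $h_\C$ be the GFF on $\C$ with covariance $G(z,w)=\log(|z|_+|w|_+/|z-w|)$. Let $\LF$ be the law of $h_\C-2Q\log|\cdot|_++c$ with $c\sim e^{-2Qc}dc$. Put $\lambda_\alpha=\alpha(2Q-\alpha)$, so that
\[
\lambda_\gamma=4,\qquad\lambda_{\gamma/2}=2d .
\]
Let $\LF_\alpha^{p,q}$ be the law of $h_\C-2Q\log|\cdot|_++\alpha G(\cdot,p)+\alpha G(\cdot,q)+c$, where
\[
c\sim(|p|_+|q|_+)^{-\lambda_\alpha}\,e^{\alpha^2G(p,q)}\,e^{2(\alpha-Q)c}\,dc .
\]

\subsection*{Quoted results}
We use textbook properties of Brownian motion, the GFF and multiplicative chaos \cite{BP}, and the following five results. The original proof relies on all five as well.
\begin{enumerate}
\item[(A)] \emph{Infinite-volume welding} \cite[Theorems 1.2--1.5]{DMS}, \cite[Theorem 1.8]{She}. An independent sample of $P$ cuts a weight-$4$ cone into two independent weight-$2$ wedges. (The first arc cuts it into a weight-$4$ wedge, which the second arc splits.)
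\item[(B)] \emph{Typical points} \cite[Propositions A.8 and A.13]{DMS}. We have $\QS_2=\mu(dp)\mu(dq)\,\QS$ and $\QD_2=\nu(dp)\nu(dq)\,\QD$.
\item[(C)] \emph{The loop measure} \cite[Theorem 4.2]{Zhan}. The measure $\Loop$ is $\sigma$-finite and M\"obius invariant, and
\[
\Cont_\eta(dp)\,\Cont_\eta(dq)\,\Loop(d\eta)\doteq|p-q|^{2d-4}P^{pq}(d\eta)\,d^2p\,d^2q .
\]
\item[(D)] \emph{Local properties of chordal SLE$_\kappa$.} The measure $\Cont_\eta$ exists, is conformally covariant, and locally has finite $s$-energy for $s<d$ \cite{LR}. For an independent GFF $\phi$, the quantum lengths of $\eta$ measured from its two sides agree \cite{She}. They equal a deterministic multiple of the chaos $e^{\gamma\phi/2}\Cont_\eta$ \cite{Ben,PS}. Finally, $\eta$ is locally removable: a continuous injective map on an open set that is holomorphic off $\eta$ is holomorphic. (By \cite{RS,JS}, $\eta$ is removable for continuous $W^{1,2}$ functions; apply this to a cutoff of the map and use Weyl's lemma.)
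\item[(E)] \emph{M\"obius covariance} \cite[Theorem 3.5]{DKRV}. If $f$ is a M\"obius map with $f(p),f(q)\ne\infty$, the image of $\LF_\alpha^{p,q}$ under $f$ is $|f'(p)f'(q)|^{\lambda_\alpha/2}\,\LF_\alpha^{f(p),f(q)}$.
\end{enumerate}
The statements in (D) are local and respect coordinate changes. So they hold for each arc under $P$, and for $\Loop$ by (C). By local absolute continuity they hold for all the fields below.

We also use an elementary fact.
\begin{enumerate}
\item[(F)] Two distributions that lie in $H^{-\varepsilon}_{\rm loc}$ for all $\varepsilon>0$, and agree off a line or an SLE$_\kappa$ curve, are equal.
\end{enumerate}
Indeed, such a set has local Minkowski dimension less than $2$. So for some $s>0$, a test function cut off to its $\delta$-neighbourhood has $L^2$ norm $O(\delta^s)$ and $H^1$ norm $O(\delta^{s-1})$. Its $H^\varepsilon$ norm therefore tends to $0$ when $\varepsilon<s$. All our fields and their conformal images have the regularity required in (F).

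\section{Marking two points on the loop}\label{s:root}

The \emph{uniform embedding} of a measure on two-pointed surfaces is obtained by embedding the surface in $\cC$ or $\cS$, with the points at $-\infty$ and $+\infty$, and applying an independent translation sampled from Lebesgue measure. Define laws of fields as follows, with $c$ independent of $h$:
\[
\begin{array}{llll}
\Cone &\text{on }\cC: & h+a\Re z+c, & c\sim dc,\\
\Sph_\alpha &\text{on }\cC: & h-(Q-\alpha)|\Re z|+c,\quad & c\sim e^{-2(Q-\alpha)c}dc,\\
\Wed &\text{on }\cS: & h+b\Re z+c, & c\sim dc,\\
\Disk &\text{on }\cS: & h-b|\Re z|+c, & c\sim e^{-bc}dc.
\end{array}
\]
A smooth average of such a field is $c$ plus a Gaussian variable. Hence the restriction of the field to any nonempty open set has a $\sigma$-finite law, and we may condition on it.

\begin{lemma}[cf.\ \cite{int}]\label{emb}
Up to constants, the uniform embeddings of the weight-$4$ cone, $\QS_2$, the weight-$2$ wedge and $\QD_2$ are $\Cone$, $\Sph_\gamma$, $\Wed$ and $\Disk$.
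\end{lemma}

\begin{proof}
Only the average process matters. Consider $Z_t=B_t+mt+c$ with $c\sim dc$, and $Z_t=B_t-m|t|+c$ with $c\sim e^{-2mc}dc$. Both laws are invariant under time shifts, because the drifts $\pm m$ are dual with respect to $dc$, and the drift $-m$ is reversible with respect to $e^{-2mc}dc$. Let $\tau$ be the last zero of $Z$ in the first case, and the time of its maximum in the second. Then $(\tau,Z_{\tau+\cdot})$ has law $d\tau\times N$ for some measure $N$. We must show that $N$ is a multiple of the ascent, respectively the arch.

Restrict to $\tau\in[0,1]$ and recall that $\sup_{[0,1]}|B|$ has exponential moments. In the first case this shows that $N$ is finite. In the second it shows that $N[\max>0]<\infty$, and adding constants to $Z$ then shows that the maximum has law $\doteq e^{-2mc}dc$, independently of the increments.

On $\{\tau>0\}$, Williams' decompositions \cite{Wil} of $(Z_t)_{t\ge0}$ show that the half after $\tau$ is the required conditioned Brownian motion, independent of the past. The half before $\tau$ is identified on $\{\tau<0\}$. In the first case use the strong Markov property of $(Z_{-t})_{t\ge0}$ at its first zero, and in the second use symmetry.
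\end{proof}

Put $\cM=\QS\otimes\Loop$ and $\cM_2=\nu(dp)\nu(dq)\,\cM$, where $\nu$ is the finite quantum length measure of the loop.

\begin{lemma}\label{root}
The uniform embedding of $\cM_2$ is $\doteq\Sph_{\gamma/2}\times P$.
\end{lemma}

\begin{proof}
Let $\mathsf m\ltimes N$ denote the law of a sample of $N$ that is embedded in $\widehat\C$ and then moved by an independent M\"obius map sampled from Haar measure. M\"obius maps satisfy
\begin{equation}\label{mob}
|f(p)-f(q)|^2=|f'(p)f'(q)|\,|p-q|^2,
\end{equation}
so they preserve $|p-q|^{-4}d^2p\,d^2q$. Haar measure is the product of this measure and Haar measure on the stabilizer of two points, which is the translation group of $\cC$. So if $N$ is two-pointed with uniform embedding $\mathsf F$, then
\begin{equation}\label{haar}
\mathsf m\ltimes N\doteq\mathsf F^{pq}\,|p-q|^{-4}\,d^2p\,d^2q .
\end{equation}
This formula determines $\mathsf F$: pull back to $\cC$ and restrict $(p,q)$ to a set of finite positive measure.

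By (E) and \eqref{mob}, the pull-back of $|p-q|^{\lambda_\alpha}\LF_\alpha^{p,q}$ to $\cC$ is the same for all $p,q$ and all conformal maps sending the ends to $p,q$. Take $p=0$ and the map $z\mapsto qe^z/(q+e^z)$, and let $q\to\infty$. We have $G(0,q)=0$ for $|q|\ge1$, and $G(\cdot,q)\to\log|\cdot|_+$. The definition of $\LF_\alpha^{p,q}$ then shows that the pull-back is $\Sph_\alpha$.

Let $\sigma_\phi=e^{\alpha\phi}\sigma$ be a subcritical chaos. Under $\LF$ its mean given $c$ is $e^{\alpha c}|p|_+^{-\lambda_\alpha}\sigma(dp)$. By the Cameron--Martin formula for chaos, sampling $p$ from it shifts the field by $\alpha G(\cdot,p)$. Doing this twice gives
\begin{equation}\label{gir}
\sigma_\phi(dp)\,\sigma_\phi(dq)\,\LF=\LF_\alpha^{p,q}\,\sigma(dp)\,\sigma(dq)=|p-q|^{-\lambda_\alpha}\,\Sph_\alpha^{pq}\,\sigma(dp)\,\sigma(dq).
\end{equation}

First take $\alpha=\gamma$ and $\sigma$ Lebesgue measure. By \eqref{haar} and Lemma \ref{emb}, \eqref{gir} says that $\mu(dp)\mu(dq)\,\LF\doteq\mathsf m\ltimes\QS_2$. Dividing by the squared area and forgetting the points gives $\LF\doteq\mathsf m\ltimes\QS$. Since $\Loop$ is M\"obius invariant, $\mathsf m\ltimes\cM\doteq\LF\times\Loop$.

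Now take $\alpha=\gamma/2$ and $\sigma=\Cont_\eta$. By (D), \eqref{gir} and (C),
\[
\mathsf m\ltimes\cM_2\doteq|p-q|^{-2d}\,|p-q|^{2d-4}\,(\Sph_{\gamma/2}\times P)^{pq}\,d^2p\,d^2q .
\]
Comparing with \eqref{haar} proves the lemma.
\end{proof}

\section{The resampling kernel}\label{s:kernel}

Cut a sample of $\cM_2$ along its loop. Embed the left and right pieces uniformly in $\cS$, using independent translations, with $p$ at $-\infty$ and $q$ at $+\infty$. Let $\bS$ be the law of the resulting pair of fields $\Phi=(\phi_1,\phi_2)$.

For any pair $\Phi$, let $L_1$ be the vector of (bottom, top) boundary lengths of $\phi_1$. Let $L_2$ be the vector of (top, bottom) lengths of $\phi_2$, and put $\Delta=L_1-L_2\in\R^2$. We use the same notation for restrictions of $\Phi$. By (D), $\Delta(\Phi)=0$ under $\bS$. Disintegrate $\Disk=\int\Disk(L_i=\ell)\,d\ell$ and put
\[
\bW=\int_{(0,\infty)^2}\Disk(L_1=\ell)\times\Disk(L_2=\ell)\,d\ell .
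\]
Our goal is to show that $\bS\doteq\bW$. The next lemma shows, among other things, that these disintegrations exist.

\begin{lemma}\label{cm}
The following hold under $\Disk$.
\begin{enumerate}
\item[(i)] Let $J$ be $(-\infty,0)$, $(-1,0)$ or $(1,\infty)$. Given the field outside $\overline{\cS_J}$, the law of the two boundary lengths of $\phi|_J$ is equivalent to Lebesgue measure on $(0,\infty)^2$.
\item[(ii)] The joint law of $\phi|_{<-1}$ and $\phi|_{>0}$ is equivalent to a product measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a Schwartz function that is positive on $J$ and zero elsewhere. Let $N_1,N_2$ be independent standard Gaussians. By the Cameron--Martin theorem, adding $\chi(x)(N_1(\pi-y)+N_2y)$ to $\phi(x+iy)$ gives an equivalent law. It leaves the field outside $\cS_J$ unchanged. Given $\phi$, the two new lengths are $\int_Je^{\gamma\pi N_j\chi/2}\,d\nu$ for $j=1,2$, integrated along the bottom and the top respectively. Each is a diffeomorphism $\R\to(0,\infty)$ as a function of $N_j$.

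(ii) By the Markov property, given $\phi|_{>0}$ we have $\phi|_{<0}=h^0+b\Re z+H$. Here $h^0$ is an independent GFF, zero on the vertical side and free on the horizontal sides. The function $H$ is the harmonic extension of $\phi$ from the vertical side, with Neumann conditions on the horizontal sides, and it has finite energy on $\cS_{<-1/2}$. Multiply $H$ by a cutoff equal to $1$ on $\cS_{<-1}$ and $0$ on $\cS_{>-1/2}$. The result is a Cameron--Martin shift for $h^0$. So all the conditional laws of $\phi|_{<-1}$ are equivalent to one fixed law.
\end{proof}

Define the \emph{inside}, the \emph{outside} and the \emph{collar} of a pair $\Phi$ by
\[
I=\Phi|_{<0},\qquad O=\Phi|_{>0},\qquad V=\Phi|_{(0,1)} .
\]
By (F) we may identify $\Phi$ with $(I,O)$. The Markov decomposition in the last proof holds verbatim under $\Wed$. So the conditional law of $I$ given $O$ is the same under $\Wed^2$ and $\Disk^2$. It is a product of two laws, and it depends only on $V$.

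By Lemma \ref{cm}(i), the $i$th factor can be written as $\int k^i_{V,\ell}\,d\ell$, where $k^i_{V,\ell}$ is carried by $\{L_i(I)=\ell\}$. This measure is nonzero for $\ell\in(0,\infty)^2$, and we set it to zero for other $\ell\in\R^2$. For $\delta\in\R^2$ put
\[
k_{V,\delta}=\int_{\R^2}k^1_{V,\ell+\delta}\times k^2_{V,\ell}\,d\ell .
\]
This measure is nonzero and carried by $\{\Delta(I)=\delta\}$, and $\int k_{V,\delta}\,d\delta$ is the conditional law of $I$. So the mass $|k_{V,\delta}|$ is finite for a.e.\ $\delta$, and $k^\#_{V,\delta}=k_{V,\delta}/|k_{V,\delta}|$ is the conditional law of $I$ given $O$ and $\Delta(I)=\delta$. (Define $k^\#$ arbitrarily where the mass is infinite.)

\medskip
\emph{Let $K$ be the Markov kernel that keeps $O$ and replaces $I$ by a sample $\wt I$ of $k^\#_{V,\Delta(I)}$.}
\medskip

Since $K$ resamples from a conditional law of $\Wed^2$, it is reversible for $\Wed^2$.

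The same kernels describe $\bW$. We have $\Disk(L_i=\ell)=\Disk(dO_i)\,k^i_{V,\ell-L_i(O)}(dI_i)$ for a.e.\ $\ell$, where $I_i,O_i$ are the restrictions of $\phi_i$. Integrating the product over $\ell$ gives
\begin{equation}\label{W}
\bW(dI,dO)=\Disk^2(dO)\,k_{V,-\Delta(O)}(dI).
\end{equation}
By Lemma \ref{cm}(i) with $J=(1,\infty)$, the variable $\Delta(O)$ has a density given $V$ under $\Disk^2$. Hence
\begin{equation}\label{mass}
0<|k_{V,-\Delta(O)}|<\infty\qquad\Disk^2\text{-a.e.}
\end{equation}
In particular $\bW$ is $\sigma$-finite.

\section{Resampling preserves the sphere}\label{s:key}

\begin{proposition}\label{key}
The measure $\bS$ is $\sigma$-finite, $\bS\ll\Disk^2$ on $\sigma(I)$, and $\bS K=\bS$.
\end{proposition}

\begin{proof}
\emph{Step 1: the cone and the sphere on one space.}
Sample $\eta$ from $P$. Let $\psi_1,\psi_2$ be conformal maps from $\cS$ onto its left and right sides that fix $\pm\infty$, extended continuously to the boundary. Each is unique up to a translation of $\cS$, and we sample both translations from Lebesgue measure. Let $\Psi$ be the $\sigma$-finite law of $\psi=(\psi_1,\psi_2)$. Let $\xi$ be uniform on $[0,1]$. Write $\Ec$ and $\Es$ for integration of $(\phi,\psi,\xi)$ against
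\[
\Cone\times\Psi\times d\xi\qquad\text{and}\qquad\Sph_{\gamma/2}\times\Psi\times d\xi .
\]
Put
\[
\Phi=(\phi\cdot\psi_1,\ \phi\cdot\psi_2),\qquad\zeta=\psi_1(i\pi/2),\qquad\theta=\psi_2^{-1}\circ\psi_1:\partial\cS\to\partial\cS .
\]
A translation of $\cC$ shifts $\zeta$ and leaves $\Phi$ unchanged. So under the cone, $(\Phi,\zeta)$ has law $\doteq\Wed^2\times d^2\zeta$, by (A) and Lemma \ref{emb}. Under the sphere it has law $\doteq\bS\times d^2\zeta$, by Lemma \ref{root}.

Under either measure, $(\Phi,\zeta)$ determines $(\phi,\psi)$ outside a null set. Indeed, by (D) the map $\theta$ matches boundary lengths measured from $-\infty$. By removability, $\theta$ determines $\psi$ up to a translation of $\cC$, and $\zeta$ fixes the translation. Finally, $(\Phi,\psi)$ determines $\phi$ by (F). These reconstructions are measurable, since injective Borel maps have Borel inverses. In particular $\bS$ is $\sigma$-finite.

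For $r\ge0$ let $\cF_r=\sigma(\psi,\xi,\phi|_{<r})$. Under the cone, $e^{-2aX_r}=e^{-2ac}\,e^{-2aB_r-2a^2r}$. By Girsanov's theorem, weighting by the second factor changes the drift on $[0,r]$ from $a$ to $-a$. Thus
\begin{equation}\label{doob}
\Es[F]=\Ec[F\,e^{-2aX_r}]\qquad\text{for $\cF_r$-measurable }F\ge0 .
\end{equation}

Fix $t\ge1$, and let $E_r$ be the event that $\psi_i(\cS_{<t})\subset\cC_{<r}$ for $i=1,2$. These events increase to the whole space as $r\to\infty$, and on $E_r$ the pair $\Phi|_{<t}$ is $\cF_r$-measurable. By \eqref{doob}, the cone and the sphere therefore have the same null sets in $\sigma(\psi,\xi,\Phi|_{<t})$. The laws of $\phi|_{<0}$ under $\Wed$ and $\Disk$ are equivalent, so $\bS\ll\Disk^2$ on $\sigma(I)$.

\smallskip
\emph{Step 2: rewelding is local.}
Use $\xi$ to sample $\wt I$ from $k^\#_{V,\Delta(I)}$, and put $\wt\Phi=(\wt I,O)$. Work first under the cone. Since $K$ is reversible for $\Wed^2$, we can reconstruct $(\wt\phi,\wt\psi)$ from $(\wt\Phi,\zeta)$, and
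\begin{equation}\label{exch}
(\phi,\psi)\text{ and }(\wt\phi,\wt\psi)\text{ are exchangeable under }\Ec .
\end{equation}
Objects associated with the second configuration carry a tilde.

Consider either pair of glued boundary lines, and identify both lines with $\R$. We have $\theta(x)=y$ exactly when $\nu_{\phi_1}(-\infty,x]-\nu_{\phi_2}(-\infty,y]=0$. For $x,y>0$ the resampling does not change this difference, because $\Delta(\wt I)=\Delta(I)$. Hence
\begin{equation}\label{glue}
\theta(x)=y\iff\wt\theta(x)=y\qquad\text{for }x,y>0 .
\end{equation}

Let $x_0=\max(0,\theta^{-1}(0))$. By \eqref{glue}, $\wt\theta=\theta$ beyond $x_0$. The old length measures on $(-\infty,x_0]$ and $(-\infty,\theta(x_0)]$ correspond under $\theta$, and one of these half-lines is $(-\infty,0]$. So both measures are determined by $(\theta,I)$. Replacing their parts on $(-\infty,0]$ by those of $\wt I$ gives the new length measures there, and these determine $\wt\theta$ up to $x_0$.

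It follows that \emph{$\wt\psi$ is a Borel function of $(\psi,I,\wt I)$}. Use the same function to define $\wt\psi$ under the sphere. Then
\[
T_t=\big(\psi,\Phi|_{<t}\,;\ \wt\psi,\wt\Phi|_{<t}\big)
\]
is $\cF_r$-measurable on $E_r$, and it has the same almost-everywhere properties under both measures.

\smallskip
\emph{Step 3: the weight can be measured in either coordinate.}
For $R\ge1$ put $U=\cC_{>R-1}$. Let $A=A_{r,R}$ be the event that $E_r$ and $\wt E_{R-1}$ hold and that
\[
\psi_i\circ\wt\psi_i^{-1}\text{ maps }U\cap\wt\psi_i(\cS)\text{ into }\cC_{>r+1}\qquad\text{for }i=1,2 .
\]
This event is determined by $(\psi,\wt\psi)$ and belongs to $\cF_r$. It increases to $E_r$ as $R\to\infty$, since all four maps extend to homeomorphisms of the closures that fix $+\infty$. We claim that
\begin{equation}\label{mvp}
\Ec\big[e^{-2a\wt X_R}\mid\cF_r\big]=e^{-2aX_r}\qquad\text{on }A .
\end{equation}

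On $A$, every preimage under $\wt\psi_i$ of a point of $U$ has real part at least $t$. By \eqref{glue}, the two maps $\psi_i\circ\wt\psi_i^{-1}$ therefore agree on $\wt\eta\cap U$. Together they form a continuous injection $g:U\to\cC_{>r}$, which is $\cF_r$-measurable. It is conformal by (D). It fixes the puncture $+\infty$, so it extends conformally there, and $g(z)=z+w+O(e^{-\Re z})$ for some constant $w$. Because $\Phi$ and $\wt\Phi$ have the same outside, $\wt\phi=\phi\cdot g$ on $U\setminus\wt\eta$. By (F) this holds on all of $U$.

Given $\cF_r$, the Markov property gives $\phi=h^0+H+a(\Re z-r)$ on $\cC_{>r}$. Here $H$ is harmonic on the disk $\cC_{>r}\cup\{+\infty\}$, with $H(+\infty)=X_r$. The field $h^0$ is an independent zero-boundary GFF on this disk, with covariance
\[
G_r(x,y)=\log|1-e^{2r-x-\bar y}|-\log|e^{r-x}-e^{r-y}| .
\]
So $\wt X_R$, the average of $\phi\circ g+Q\log|g'|$ over $\{\Re z=R\}$, is conditionally Gaussian. Put $v=R+\Re w-r$. We compute its mean and variance by the mean value property on the disk $U\cup\{+\infty\}$.
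\begin{itemize}
\item The functions $H\circ g$, $\Re(g(z)-z)$ and $\log|g'|$ are harmonic there, with values $X_r$, $\Re w$ and $0$ at $+\infty$. So the mean is $X_r+av$.
\item The function $G_r(g(x),g(y))+\log|e^{-x}-e^{-y}|$ is harmonic in each variable, since $g$ is injective. Its value at $(+\infty,+\infty)$ is $\Re w-r$. The double average of $-\log|e^{-x}-e^{-y}|$ over the circle is $R$. So the variance is $v$.
\end{itemize}
The left side of \eqref{mvp} is therefore $\exp(-2a(X_r+av)+2a^2v)=e^{-2aX_r}$, as claimed.

\smallskip
\emph{Step 4: exchangeability under the sphere.}
Let $F\ge0$ be a function of $T_t$, and let $*$ denote the exchange of the two halves of $T_t$. Since $A^*\subset E_R$, the function $F^*1_{A^*}$ is $\cF_R$-measurable. Using \eqref{doob}, \eqref{mvp}, \eqref{exch} and \eqref{doob} in turn,
\begin{align*}
\Es[F1_A]&=\Ec[F1_A\,e^{-2aX_r}]=\Ec[F1_A\,e^{-2a\wt X_R}]\\
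&=\Ec[F^*1_{A^*}\,e^{-2aX_R}]=\Es[F^*1_{A^*}]\le\Es[F^*].
\end{align*}
Letting $R\to\infty$ and then $r\to\infty$ gives $\Es[F]\le\Es[F^*]$. Applying this to $F^*$ gives equality.

So the halves of $T_t$ are exchangeable under the sphere for every $t\ge1$. The law of $T_1$ is $\sigma$-finite, because $\Psi$ is and, given $\psi$, a smooth average of $\phi_1$ is $c$ plus a Gaussian variable. The $\pi$--$\lambda$ theorem now shows that $(\psi,\Phi)$ and $(\wt\psi,\wt\Phi)$ are exchangeable. In particular $(\wt\Phi,\zeta)$ has the same law as $(\Phi,\zeta)$, which means that $\bS K=\bS$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:end}

Let $\iota$ act on pairs by applying the half-turn $z\mapsto i\pi-1-z$ to both strips. It exchanges $\cS_{>0}$ and $\cS_{<-1}$. It preserves $\bS$, because $\cM_2$ is symmetric in $p$ and $q$. It preserves $\Disk^2$, which is symmetric and, by Lemma \ref{emb}, translation invariant. It swaps the two entries of each $L_i$, so it also preserves $\bW$.

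\subsection*{The density depends only on the outside}
By Proposition \ref{key} and this symmetry, $\bS\ll\Disk^2$ on $\sigma(O)$. Let $y(O)\in[0,\infty]$ be the density. We have $\bS=\bS K$, and $\Delta(I)=-\Delta(O)$ under $\bS$. Therefore
\[
\bS(dI,dO)=y(O)\,\Disk^2(dO)\,k^\#_{V,-\Delta(O)}(dI).
\]
By \eqref{W} and \eqref{mass}, this says that $\bS=\rho\,\bW$, where $\rho=y(O)/|k_{V,-\Delta(O)}|$ is a function of $\Phi|_{>0}$.

\subsection*{The density is constant}
Applying $\iota$ gives $\bS=(\rho\circ\iota)\,\bW$, where $\rho\circ\iota$ is a function of $\Phi|_{<-1}$. Since $\bW$ is $\sigma$-finite, $\rho=\rho\circ\iota$ holds $\bW$-a.e.

On $\sigma(\Phi|_{<-1},\Phi|_{>0})$ the measure $\bW$ has density $\int f_1(\ell)f_2(\ell)\,d\ell$ with respect to $\Disk^2$, where $f_i$ is the conditional density of $L_i$. By Lemma \ref{cm}(i) with $J=(-1,0)$, each $f_i(\ell)$ is positive when both entries of $\ell$ are large. So the integral is positive, and $\rho=\rho\circ\iota$ also holds $\Disk^2$-a.e. By Lemma \ref{cm}(ii) and Fubini's theorem, $\rho$ is then constant $\Disk^2$-a.e., and hence $\bW$-a.e.\ by \eqref{W}. The constant lies in $(0,\infty)$, because $\bS$ is nonzero and $\sigma$-finite. Thus
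\[
\bS\doteq\bW .
\]

\subsection*{Forgetting the marked points}
Undo the uniform embeddings by restricting to the event that both average processes attain their maximum at a time in $[0,1]$. By Lemma \ref{emb}, the two pieces of a sample of $\cM_2$ have law
\[
\doteq\int\QD_2(L_1=\ell)\times\QD_2(L_2=\ell)\,d\ell .
\]
Write $\ell=(u,s-u)$ with $0<u<s$. By (B), the measure $\QD_2(L_i=\ell)$ is $s\,\QD(s)$, with a uniform first marked point and the second point at boundary distance $u$ from it in the appropriate direction.

By (D) and (F), the decorated sphere is the unique conformal welding of its two pieces by quantum length in which the first marked points are identified. Forgetting the marked points turns $\cM_2$ into $s^2\cM$, where $s$ is the length of the loop. Hence
\[
s^2\cM\doteq\int_0^\infty\!\!\int_0^s s^2\,\Weld(\QD(s),\QD(s))\,du\,ds=\int_0^\infty s^3\,\Weld(\QD(s),\QD(s))\,ds .
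\]
Dividing by $s^2$ proves Theorem \ref{main}. \qed

\end{document}
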